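\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ft}{\mathrm{ft}}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
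\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $A=\Omega$ relation in all degrees]{Leveled rooted trees, wall-crossing, and the $A=\Omega$ relation in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blot, Lewa\'nski and Shadrin proved that, in degrees above $2g-2+m$, a sum over leveled rooted trees decorated by $\lambda_g$ and $\Omega$-classes equals the $A$-class for $m\leq 1$ and vanishes for $m\geq 2$. We compute this sum in all degrees, in terms of Chern classes attached to twisted roots, and show that their bound is optimal. We also prove an identity in all degrees without $\lambda_g$, on the whole moduli space of stable curves. There the remainder is a single geometric class, continued to negative values of its parameters.
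\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $A=\Omega$ relation of Blot, Lewa\'nski and Shadrin \cite{BLS} is a bound on the degree of a tautological class. The purpose of this paper is to replace it by an identity valid in all degrees.

The relation comes from the theory of integrable hierarchies. In \cite{BGR,BS} the equivalence of the double ramification and Dubrovin--Zhang hierarchies was reduced to a comparison of two classes on $\oM_{g,n+m}$, and this comparison was carried out in \cite{BLS-DZ,BSS}. The $A$-class is built from double ramification cycles. The $B$-class is an alternating sum over leveled rooted trees decorated by $\psi$-classes. Decorating the same trees by products of $\lambda_g$ and $\Omega$-classes gives a third class, which we denote by $\bH^m_{g,n}$. It was conjectured in \cite{BLRS} and proved in \cite{BLS} that
\begin{equation}\label{eq:BLS}
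\deg\big(\bH^m_{g,n}-A^m_{g,n}\big)\leq 2g-2+m,
\end{equation}
where $A^m_{g,n}=0$ for $m\geq 2$. Bounds of this form were later taken as the defining property of integrable observables \cite{BLS-Obs}. Without the factor $\lambda_g$, the $A$- and $\Omega$-classes were compared in \cite{BLS-Q}, after integration against cohomological field theories of low degree.

Inequality \eqref{eq:BLS} says nothing about the components of degree at most $2g-2+m$, although these are the ones that enter the formulas for fluxes and Miura transformations \cite{BS,BLS-Obs}. To our knowledge they have been available only through the definition. We prove three results about them.
\begin{itemize}
\item Theorem~\ref{thm:main} is an exact formula for $\bH^m_{g,n}-A^m_{g,n}$. It is a sum over trees with no levels and no inequalities, and each term has degree at most $2g-2+m$. In particular it implies \eqref{eq:BLS}.
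\item Theorem~\ref{thm:sharp} shows that \eqref{eq:BLS} is an equality for all $n\geq1$ and $g+m\geq 2$. For $g+m\leq 1$ the difference is zero.
\item Theorem~\ref{thm:full} removes $\lambda_g$. Trees are replaced by graphs, and all vertices carry roots of the same order. For $m\geq 2$ the whole sum collapses to one $\Omega$-class, continued polynomially from a chamber where it comes from a vector bundle of rank $g-2+m$. For $m=1$ it differs from the $A$-class by the virtual class of maps to an orbifold line $\mathbb P^1[p]$, continued to a negative $p$.
\end{itemize}

The proofs rest on three tools.
\begin{enumerate}
\item A formula for the change of an $\Omega$-class when the root is twisted along tails of the curve. This is in the spirit of the wall-crossing for theta and Brill--Noether classes of Kass--Pagani \cite{KP} and Abreu--Pagani \cite{AP}. The double ramification cycle enters as a top Chern class, as in the work of Dudin \cite{Dud}.
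\item A wall-crossing formula for $\Omega$-classes as functions of the primary fields. Its relatives are the formulas of Cavalieri--Johnson--Markwig \cite{CJM} for double Hurwitz numbers and of Boysal--Vergne \cite{BV} for multiple Bernoulli series. The idea of reducing sums over roots of unity to forests by partial fractions is taken from Szenes \cite{Sze}.
\item A recursion that characterizes sums over level structures. It is a form of the factorization of Atkinson \cite{Atk}, and it plays the role of the linear relation in \cite[Section 5]{BLS}.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:omega} recalls the $\Omega$-classes and introduces their twisted version. The results are stated in Section~\ref{sec:statements}. Tools (1) and (2) are developed in Sections~\ref{sec:twist} and~\ref{sec:wall}, which are independent of each other. The three theorems are proved in Section~\ref{sec:proofs}.

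\subsection{Conventions and notation}
We work in Chow rings with rational coefficients, and degree means Chow degree. The sum of the entries of a tuple $b$ is denoted by $|b|$, and the map forgetting a marked point by $\ft$. The product of $\lambda_g$ with a class on the compact type locus $\Mct_{g,n}$ is a well-defined class on $\oM_{g,n}$.

Our classes are Laurent polynomials in a variable $u$ and are homogeneous if $\deg u=1$, so no information is lost by setting $u=1$. We write $f=f_++f_-$, where $f_+$ is a polynomial in $u$ and $f_-$ contains only negative powers of $u$.

\section{\texorpdfstring{$\Omega$}{Omega}-classes and their twists}\label{sec:omega}

\subsection{Definition and graph formula}
Let $r\geq 1$ and $b\in\ZZ^N$, with $r$ dividing $|b|$. Consider the moduli space of $r$-th roots of $\cO(-\sum b_iq_i)$ on stable curves $(C,q_1,\dots,q_N)$ of genus $g$ with a $\mu_r$-stabilizer at each node. It has a map $\epsilon$ of degree $r^{2g-1}$ to $\oM_{g,N}$, a universal curve $\pi$ and a universal root $\cL$. For a $K$-class $W$ on this space put $e_u(W)=\sum_k u^{\operatorname{rk}W-k}r^kc_k(W)$, and define
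\[
\sH^r_g(b)\coloneqq r^{1-g}\epsilon_*e_u(-R\pi_*\cL)=r^{1-g}u^{g-1+|b|/r}\,\Omega^{[r/u]}_{g,N}(r,0;b).
\]
The entries of $b$ are called primary fields. Let
\begin{gather*}
G_r(w,\psi)=\exp\sum_{k\geq1}(-1)^{k-1}\frac{r^kB_{k+1}(w/r)}{k(k+1)}\psi^k,\qquad
\varkappa_r=\exp\sum_{k\geq1}(-1)^{k}\frac{r^kB_{k+1}(0)}{k(k+1)}\kappa_k,\\
F_r(w)=\frac{1-G_r(w,\psi)G_r(r-w,\psi')}{\psi+\psi'},\qquad
E_r(z)=\frac1r\sum_{w=0}^{r-1}F_r(w)z^w,
\end{gather*}
where the $B_k$ are the Bernoulli polynomials. We write Chiodo's formula \cite{Chi}, in the form of \cite[Corollary 4]{JPPZ}, as a sum over stable graphs:
\begin{align}
\sH^r_g(b)\big|_{u=1}&=r^{g-1}\sum_\Gamma\frac{1}{|\Aut\Gamma|}(\xi_\Gamma)_*\Big(Z_\Gamma(b,r)\prod_{v}\varkappa_r(v)\prod_{i=1}^NG_r(b_i,\psi_i)\Big),\label{eq:chiodo}\\
Z_\Gamma(b,r)&=\sum_{c\colon V(\Gamma)\to\mu_r}\ \prod_vc_v^{b_v}\prod_{e=(v,v')}E_r(c_v/c_{v'}).\notag
\end{align}
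Here $\xi_\Gamma$ is the gluing map, $b_v$ is the sum of the fields of the legs at $v$, and $\psi,\psi'$ are the cotangent classes at the halves of $e$ attached to $v,v'$. The sum over $c$ imposes the usual congruences on the weights $w$.

\subsection{Properties}
We use the following standard facts, see \cite{GLN} and \cite[Section 2.2]{BLS}.
\begin{enumerate}
\item[(P1)] Replacing $b_i$ by $b_i+r$ multiplies $\sH^r_g(b)$ by $u+b_i\psi_i$.
\item[(P2)] If $0\leq b_i\leq r$ for all $i$, then $\sH^r_g(b,0)=\ft^*\sH^r_g(b)$.
\item[(P3)] If all $b_i\geq0$ and $|b|>0$, then $-R\pi_*\cL$ is a vector bundle, so $\sH^r_g(b)$ is a polynomial in $u$.
\end{enumerate}
We divide the marked points into \emph{regular} ones, with weights $x_1,\dots,x_n$, and \emph{frozen} ones, with weights $y_1,\dots,y_m$, and write
\[
\sH_g(x\mid y)\coloneqq\sH_g^r(-x_1,\dots,-x_n,r-y_1,\dots,r-y_m),\qquad r=|x|+|y|.
\]
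This class is homogeneous of degree $g-2+m$. By (P1),
\begin{equation}\label{eq:freeze}
\sH_g(x\mid y,d)=(u-d\psi)\,\sH_g(x,d\mid y),
\end{equation}
where $\psi$ is taken at the point of weight $d$.

\subsection{Twisted classes}
Assume that $n\geq0$, $m\geq1$, $x_i>0$ and $y_j\geq0$, and work over $\Mct_{g,n+m}$. A \emph{tail} is a pair $\tau=(h,I)$, with $\emptyset\neq I\subset\{1,\dots,n\}$, such that there is a boundary divisor $D_\tau$ one of whose sides has genus $h$ and carries exactly the points in $I$. Its weight is $d_\tau=\sum_{i\in I}x_i$. This side sweeps out a reduced divisor $Y_\tau$ in the universal twisted curve. The line bundle
\[
\cL^{\tw}\coloneqq\cL\Big(\sum\nolimits_\tau d_\tau Y_\tau\Big)
\]
has degree $0$ on each irreducible component that is separated from all frozen points by a node.

\begin{definition}
Let $\Theta_g(x\mid y)\coloneqq r^{1-g}\epsilon_*e_u(-R\pi_*\cL^{\tw})$ and
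\[
\sC_g(x\mid y)\coloneqq\Theta_g(x\mid y)_+=\sum_{k=0}^{g-2+m}u^{g-2+m-k}\,r^{1-g+k}\,\epsilon_*c_k(-R\pi_*\cL^{\tw}).
\]
\end{definition}

We shall see in Section~\ref{sec:twist} that these classes are tautological, and that $-R\pi_*\cL^{\tw}$ is a vector bundle of rank $g-2+m$ if $m\geq2$.

\section{The \texorpdfstring{$A=\Omega$}{A=Omega} relation in all degrees}\label{sec:statements}

From now on $n\geq1$, the numbers $a_1,\dots,a_n$ are positive integers, $a$ is their sum, and $2g-2+n+m>0$.

\subsection{Notation for graphs}
A \emph{flow graph} is a stable graph of genus $g$ with $n$ regular and $m$ frozen legs, a root vertex $v_0$, an acyclic orientation, and positive integer weights $d(e)$ on the edges, subject to the following conditions.
\begin{itemize}
\item The $i$-th regular leg is incoming and has weight $a_i$.
\item The root carries all frozen legs and has no outgoing edges.
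\item At every other vertex $v$, the tuples $\alpha(v)$ of incoming weights and $\beta(v)$ of outgoing weights have the same sum.
\end{itemize}
We put $a(v)=|\alpha(v)|$, so that $a(v)\leq a(v_0)=a$. A flow graph is a tree if and only if each non-root vertex has exactly one outgoing edge. A \emph{star} is a tree all of whose edges end at the root; it may have no edges.

\subsubsection{Decorations}
A \emph{root decoration} $X$ is a collection of classes $X_g(\alpha)$ on the moduli spaces whose marked points are the entries of $\alpha$ and $m$ frozen points. A \emph{vertex decoration} $P$ is a similar collection $P_g(\alpha;\beta)$, with $|\alpha|=|\beta|$. Both are equivariant under permutations of the entries. A root decoration with $m=1$ is also regarded as a vertex decoration that vanishes unless $\beta$ has one entry. We put
\[
[\Gamma;X,P]\coloneqq\frac{\prod_ed(e)}{|\Aut\Gamma|}(\xi_\Gamma)_*\Big(X_{g(v_0)}(\alpha(v_0))\otimes\bigotimes_{v\neq v_0}P_{g(v)}(\alpha(v);\beta(v))\Big).
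\]
The root decoration $X\circ P$ is the sum of $[\Gamma;X,P]$ over the flow graphs all of whose edges end at the root, including the graph with no edges.

\subsubsection{Levels}
A \emph{level function} on $\Gamma$ is a surjection $\ell\colon V(\Gamma)\to\{0,\dots,h(\ell)\}$ that strictly decreases along the edges. The root is then the only vertex of level $0$. Define
\[
\Lev(X,P)\coloneqq\sum_{\Gamma}\sum_\ell(-1)^{h(\ell)}[\Gamma;X,P]_\ell .
\]
The subscript $\ell$ means that we expand the class at each vertex in powers of $u$ and keep only the terms with the following property: for every $i<h(\ell)$, the exponents of $u$ at the vertices of level at most $i$ have a non-negative sum.

\subsection{The exact formula}
Let $s$ be the map to $\oM_{g,n+1}$ from the space of rubber maps with profiles $(a_1,\dots,a_n)$ over $0$ and $(a)$ over $\infty$. Let $\tilde\psi_0$ be the cotangent class of the target at $0$. Put
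\[
\sA_g(a_1,\dots,a_n)\coloneqq s_*\frac{[\oM_g^\sim(\mathbb P^1,a_1,\dots,a_n,-a)]^{\mathrm{vir}}}{u-\tilde\psi_0}.
\]
The classes in \eqref{eq:BLS} are the values at $u=1$ of
\begin{gather*}
A^1_{g,n}\coloneqq\lambda_g\sA_g,\qquad A^0_{g,n}\coloneqq\tfrac1a\ft_*A^1_{g,n},\qquad A^m_{g,n}\coloneqq0\quad(m\geq2),\\
\bH^m\coloneqq\Lev(\Pi^m,\Pi^1),\qquad\text{where }\ \Pi^m_g(\alpha)\coloneqq\lambda_g\sH_g(\alpha\mid0^m).
\end{gather*}
Indeed, at $u=1$ the class $\Pi^m_g(a_1,\dots,a_n)$ equals $a^{1-g}\lambda_g\Omega^{[a]}_{g,n+m}(a,0;-a_1,\dots,-a_n,0^m)$, and only trees contribute to $\bH^m$. In the notation of \cite{BLS}, the sum of the exponents of $u$ up to level $i$ is $2g^{\mathrm{lvl}}(i)-2+m-d^{\mathrm{lvl}}(i)$. The bound \eqref{eq:BLS} says that $\bH^m_{g,n}-A^m_{g,n}$ is a polynomial in $u$.

For an edge of weight $d$ from $v$ to $v'$, and a class $f(u)$ at $v$, let
\[
\nabla f\coloneqq\frac{f(u)-f\big(u-d(\psi+\psi')\big)}{\psi+\psi'},
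\]
where the numerator is expanded in $\psi+\psi'$ and divided formally.

A \emph{marking} of a tree $T$ is a set $M$ of non-root vertices, no two of which are adjacent. For $v\notin M$ we split $\alpha(v)$ into the tuple $\alpha_M(v)$ of weights of the edges coming from $M$ and the tuple $\alpha'(v)$ of the remaining weights. Put
\[
\sC(v)\coloneqq\begin{cases}
\sC_{g(v)}\big(\alpha'(v)\mid0^m,\alpha_M(v)\big)&\text{if }v=v_0,\\
a(v)\,\sC_{g(v)}\big(\alpha'(v)\mid0,\alpha_M(v)\big)&\text{if }v\neq v_0,\ v\notin M,\\
\nabla\sC_{g(v)}\big(\alpha(v)\mid a(v')-a(v)\big)&\text{if $v\in M$ and its outgoing edge ends at $v'$}.
\end{cases}
\]
In the last two cases the first frozen point is the outgoing half-edge.

\begin{theorem}[Main Theorem]\label{thm:main}
For $m\geq1$ we have, in all degrees,
\begin{equation}\label{eq:main}
\bH^m_{g,n}=A^m_{g,n}+\lambda_g\sum_{(T,M)}(-1)^{|E(T)|}(\xi_T)_*\bigotimes_{v\in V(T)}\sC(v),
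\end{equation}
where the sum is over all marked trees. For $m=0$ we have $\bH^0_{g,n}=\frac1a\ft_*\bH^1_{g,n}$.
\end{theorem}

Each $\sC(v)$ is a polynomial in $u$, so \eqref{eq:BLS} holds term by term in \eqref{eq:main}.

\begin{remark}
With one frozen point, $\sC_0=0$ and $\nabla\sC_1=0$. Hence $\bH^m_{0,n}=\sC_0(a_1,\dots,a_n\mid0^m)$ for $m\geq2$, and $\bH^1_{1,n}=A^1_{1,n}+a\lambda_1$.
\end{remark}

In the next statement the classes are regarded, as in \cite{BLS}, as polynomials in $a_1,\dots,a_n$.

\begin{theorem}\label{thm:sharp}
If $g+m\geq2$, then the component of degree $2g-2+m$ of $\bH^m_{g,n}-A^m_{g,n}$ is non-zero, even in cohomology. If $g+m\leq1$, then $\bH^m_{g,n}=A^m_{g,n}$.
\end{theorem}

\subsection{The formula without \texorpdfstring{$\lambda_g$}{lambda g}}
Fix integers $y_1,\dots,y_m\geq0$ and let $r=a+|y|$. We regard $\sH^r$ as the vertex decoration $\sH^r_g(\alpha;\beta)=\sH^r_g(-\alpha,\beta)$, and put
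\[
\sX^m\coloneqq\Lev\big(\sH(\,\cdot\mid y),\ \sH^r\big).
\]
For $y=0$ the class $\lambda_g\sX^m_{g,n}$ is the same sum over trees as $\bH^m_{g,n}$, except that the order of the root at a vertex $v$ is $a$ rather than $a(v)$. The two classes coincide for $n=1$. By Theorems~\ref{thm:main} and~\ref{thm:full} they coincide in degrees above $2g-2+m$ for every $n$.

We need two continuations, whose existence follows from Lemma~\ref{lem:closed} below.

First, on the integer points with $x_i<0$ and $y_j>-2|x|$, the class $\sH_g(x\mid y)$ is a polynomial in $x$, $y$ and $(|x|+|y|)^{-1}$. We denote this polynomial by $\widehat\sH_g(x\mid y)$.

Second, let $p$ be large. Consider the stable maps to $\mathbb P^1[p]$ with $n$ orbifold markings of ages $a_i/p$ and one point of contact order $a$ with the relative point. Let $\sV^p_{g,n}$ be the push-forward to $\oM_{g,n+1}$ of their equivariant virtual class. It is a polynomial in the equivariant parameter, which we denote by $-u$. The localization formula of \cite[Section 2]{JPPZ} for this space reads
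\begin{equation}\label{eq:loc}
\sV^p_{g,n}=\sK^p_g(a_1,\dots,a_n;a)+(\sA\circ\sK^p)_g(a_1,\dots,a_n),\qquad
\sK^p_g(\alpha;\beta)\coloneqq\sH^p_g(\alpha,-\beta)\big|_{u\mapsto-u}.
\end{equation}
The first term comes from the fixed locus where the target does not expand. For large $p$ the classes $\sK^p$, and hence $\sV^p$, are Laurent polynomials in $p$. We denote their values at $p=-r$ by $\sK^{-r}$ and $\sV^{-r}$.

\begin{theorem}\label{thm:full}
On $\oM_{g,n+m}$ we have, in all degrees,
\[
\sX^m_{g,n}=\begin{cases}
\widehat\sH_g(a_1,\dots,a_n\mid y)&\text{if }m\geq2,\\
\sA_g(a_1,\dots,a_n)-\sV^{-r}_{g,n}&\text{if }m=1,\\
\frac1a\ft_*\big(\sA_g(a_1,\dots,a_n)-\sV^{-a}_{g,n}\big)&\text{if }m=0.
\end{cases}
\]
The terms involving $\widehat\sH$ and $\sV$ have degree at most $g-2+m$.
\end{theorem}

\section{Twisting along tails}\label{sec:twist}

\subsection{A formula for the two-level sum}
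Define the decorations
\[
\sD_g(\alpha)\coloneqq-\frac{\DR_g(\alpha,-|\alpha|)}{u+|\alpha|\psi},\qquad\bD_g\coloneqq\lambda_g\sD_g,\qquad
\Upsilon^m\coloneqq\Pi^m\circ\bD+\delta_{m,1}\bD,
\]
where $\psi$ is taken at the last point. It is proved by virtual localization in \cite[Theorem 4.1]{BLS} that $\Upsilon^m$ is a polynomial in $u$. We compute this polynomial.

For a star $T$, let $x_T$ be the tuple of weights of the regular legs at the root, and let $d_T$ be the tuple of weights of the edges.

\begin{theorem}\label{thm:upsilon}
For $m\geq1$ we have
\begin{multline*}
\Upsilon^m_g(a_1,\dots,a_n)=\lambda_g\sum_{T\text{ star}}(-1)^{|E(T)|}(\xi_T)_*\Big(\sC_{g(v_0)}(x_T\mid0^m,d_T)\\
\otimes\bigotimes_{v\neq v_0}\nabla\sC_{g(v)}\big(\alpha(v)\mid a-a(v)\big)\Big).
\end{multline*}
\end{theorem}

The proof occupies the remainder of this section. We work over the compact type locus, with $x_i>0$, $y_j\geq0$ and $r=|x|+|y|$.

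\subsection{Polar parts}

\begin{lemma}\label{lem:polar}
If $m\geq2$, then $-R\pi_*\cL^{\tw}$ is a vector bundle, and so $\Theta_g(x\mid y)=\sC_g(x\mid y)$. If $m=1$ and $n\geq 1$, then $\Theta_g(x\mid y)=\sC_g(x\mid y)-\sD_g(x)$.
\end{lemma}

\begin{proof}
Let $m\geq2$. We show that $\cL^{\tw}$ has no non-zero section on any fiber. On a connected curve, a section of a bundle of multidegree zero that vanishes at one point vanishes identically. We may therefore discard every subcurve that is cut off by a node and has no frozen points, and give its total weight to the attaching point. On the remaining curve every node has frozen points on both sides, and our bundle is an untwisted root for the new weights.

Suppose there is a non-zero section, and let $S$ be a connected component of its support. Let $S$ have weight $w_S$, carry $m_S$ frozen points, and meet the rest of the curve in $k$ nodes. Let $w_1,\dots,w_k\in[0,r]$ be the weights lying beyond these nodes. At the $i$-th node the order of vanishing of the section, in the twisted coordinate, is positive and congruent to $-w_i$ modulo $r$. Hence
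\[
w_S-rm_S=r\deg\cL^{\tw}|_S\geq\sum_{i=1}^k(r-w_i).
\]
Since $w_S+\sum w_i=r$, this gives $m_S+k\leq1$. But $m_S=m\geq2$ if $k=0$, and $m_S\geq1$ if $k=1$. This is a contradiction.

Let $m=1$. Then $\cL^{\tw}$ descends to a bundle $N$ of multidegree zero on the coarse curve. Let $q$ be the frozen point and $N_q$ the restriction of $N$ to it, so that $rc_1(N_q)=|x|\psi$. The sheaf $\mathcal E=R^1\pi_*N(-q)$ is a vector bundle of rank $g$, and $-R\pi_*N=\mathcal E-N_q$. Therefore
\[
e_u(-R\pi_*N)_-=\Big(\frac{e_u(\mathcal E)}{u+|x|\psi}\Big)_-=\frac{r^gc_g(\mathcal E\otimes N_q^{-1})}{u+|x|\psi}.
\]
The bundle $\mathcal E\otimes N_q^{-1}$, with the section given by the connecting map $N_q\to\mathcal E$, is pulled back from the universal Jacobian $\mathcal J$. On $\mathcal J$ the zero scheme of this section is the zero section, which has codimension $g$. So the top Chern class is the pull-back of $[0]$.

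Let $\mathrm{aj}\colon\Mct_{g,n+1}\to\mathcal J$ be the Abel--Jacobi section defined by $N^{\otimes r}$. The space of roots maps with degree $1/r$ onto the fiber product of $\mathrm{aj}$ and the multiplication map $[r]\colon\mathcal J\to\mathcal J$. As $[r]_*[0]=[0]$, we obtain $\epsilon_*c_g(\mathcal E\otimes N_q^{-1})=\frac1r\mathrm{aj}^*[0]$. Finally, $\mathrm{aj}^*[0]=\DR_g(x,-|x|)$ on the compact type locus by \cite{MW}.
\end{proof}

\subsection{The twisting formula}
For a non-root vertex $v$ of a star we abbreviate
\[
\Theta_v=\Theta_{g(v)}\big(\alpha(v)\mid r-a(v)\big),\qquad\sC_v=(\Theta_v)_+,\qquad\sD_v=\sD_{g(v)}(\alpha(v)).
\]

\begin{lemma}\label{lem:twist}
We have
\[
\Theta_g(x\mid y)=\sum_{T\text{ star}}(\xi_T)_*\Big(\sH_{g(v_0)}(x_T\mid y,d_T)\otimes\bigotimes_{v\neq v_0}\nabla\Theta_v\Big).
\]
\end{lemma}

\begin{proof}
Order the tails so that each precedes those that contain it, and add the divisors $d_\tau Y_\tau$ one at a time. Consider one step, from $\cL'$ to $\cL''=\cL'(dY)$, where $Y=Y_\tau$, $\tau=(h,I)$ and $d=d_\tau\leq r$. Let $j$ be the embedding of $D_\tau$, and let $\nu=-\psi-\psi'$ be the first Chern class of its normal bundle. Write $\epsilon^*D_\tau=r\tilde D$, and let $\mathfrak n\subset Y$ be the twisted node.

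All tails inside $\tau$ have already been added. Hence $\cL'|_Y=N(d\mathfrak n)$, where $N$ is the twisted root that defines $f(u)\coloneqq\Theta_h((x_i)_{i\in I}\mid r-d)$. Since $\cO(Y)|_Y=\cO(\tilde D)\otimes\cO(-\mathfrak n)$, we have
\[
\cL'(kY)/\cL'((k-1)Y)=N((d-k)\mathfrak n)\otimes\cO(k\tilde D),\qquad k=1,\dots,d.
\]
As $0\leq d-k<r$, the derived direct image of this sheaf is $R\pi_*N\otimes\cO(k\tilde D)$. We apply the Grothendieck--Riemann--Roch theorem to the embedding of $\tilde D$ and sum over $k$:
\begin{equation}\label{eq:ch}
\ch(R\pi_*\cL'')-\ch(R\pi_*\cL')=\epsilon^*j_*\Big(\ch(R\pi_*N)\,\frac{e^{d\nu/r}-1}{\nu}\Big).
\end{equation}
Here we use that all Chern characters involved are pull-backs of tautological classes from the moduli of curves of compact type. For $\cL$ this is a consequence of Chiodo's formula, and for the twists it follows from \eqref{eq:ch} by induction. In particular $r^{1-g}\epsilon_*$ acts as multiplication by $r^g$, which is compatible with splitting the genus.

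The logarithm of $u^{-\operatorname{rk}W}e_u(W)$ is linear in $\ch(W)$, and multiplying $\ch(W)$ by $e^{d\nu/r}$ shifts $u$ by $d\nu$ in $e_u(W)$. Moreover $\exp(j_*\phi)=1+j_*\big((e^{\nu\phi}-1)/\nu\big)$. Thus \eqref{eq:ch} gives
\[
e_u(-R\pi_*\cL'')=e_u(-R\pi_*\cL')\Big(1+j_*\frac{f(u+d\nu)/f(u)-1}{\nu}\Big)
=e_u(-R\pi_*\cL')\Big(1+j_*\frac{\nabla f}{f}\Big).
\]
Let $Y'$ be the other side of the curve over $\tilde D$. Over $\tilde D$ there is an exact sequence
\[
0\to N((d-1)\mathfrak n)\to\cL'\to\cL'|_{Y'}\to0.
\]
So the class of $\cL'$ restricts on $D_\tau$ to the product of $f(u)$ and the class of $\cL'|_{Y'}$. For the latter, the node is a marked point with primary field $r-d$, that is, a frozen point of weight $d$. The root on $Y'$ is twisted along the tails that precede $\tau$ and are disjoint from it.

The step therefore adds the push-forward from $D_\tau$ of $\nabla f$ times a partially twisted class on $Y'$. We expand this last class in the same way. Each set of pairwise disjoint tails then occurs exactly once, and these sets correspond to stars.
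\end{proof}

\subsection{Proof of Theorem~\ref{thm:upsilon}}
Consider an edge of weight $d$ of a star, with cotangent classes $\psi$ at $v$ and $\psi'$ at the root. By Lemma~\ref{lem:polar},
\[
\nabla\Theta_v=\nabla\sC_v+\frac{\DR_{g(v)}(\alpha(v),-d)}{\psi+\psi'}\Big(\frac1{u+d\psi}-\frac1{u-d\psi'}\Big)=\nabla\sC_v+\frac{d}{u-d\psi'}\,\sD_v .
\]
By \eqref{eq:freeze}, the factor $(u-d\psi')^{-1}$ turns the frozen point of weight $d$ at the root into a regular one. Put $\sU(\,\cdot\mid y)=\sH(\,\cdot\mid y)\circ\sD$, with $\sU=\sH$ if there are no regular points. Lemma~\ref{lem:twist} becomes
\[
\Theta_g(x\mid y)=\sum_{T\text{ star}}(\xi_T)_*\Big(\sU_{g(v_0)}(x_T\mid y,d_T)\otimes\bigotimes_{v\neq v_0}\nabla\sC_v\Big).
\]
The order $r$ is the same in all terms. Inclusion--exclusion on the set of edges therefore gives
\[
\sU_g(x\mid y)=\sum_{T\text{ star}}(-1)^{|E(T)|}(\xi_T)_*\Big(\Theta_{g(v_0)}(x_T\mid y,d_T)\otimes\bigotimes_{v\neq v_0}\nabla\sC_v\Big).
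\]
By Lemma~\ref{lem:polar} we have $\Theta=\sC$ at the root, unless $m=1$ and $T$ has no edges. In that case $\Theta+\sD=\sC$. It remains to set $y=0^m$ and multiply by $\lambda_g$. \qed

\section{Wall-crossing in the primary fields}\label{sec:wall}

\subsection{Two inversion formulas}
Consider an acyclic directed graph with $k$ vertices, and the surjections from its vertices to the sets $\{1,\dots,h\}$ that strictly decrease along the edges. The reciprocity law for order polynomials \cite{Sta} gives
\begin{equation}\label{eq:sign}
\sum(-1)^h=(-1)^k,
\end{equation}
where the sum is over all such surjections.

For a vertex decoration $P$, let
\[
P^{\inv}_g(\alpha;\beta)\coloneqq\sum_\Gamma(-1)^{|V(\Gamma)|}\frac{\prod_ed(e)}{|\Aut\Gamma|}(\xi_\Gamma)_*\bigotimes_vP_{g(v)}(\alpha(v);\beta(v)).
\]
The sum is over the connected acyclic weighted stable graphs of genus $g$ with incoming legs $\alpha$ and outgoing legs $\beta$, such that $|\alpha(v)|=|\beta(v)|$ at every vertex. Removing the root of a flow graph leaves a union of such graphs. Hence, by \eqref{eq:sign},
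\begin{equation}\label{eq:inv}
X\circ P^{\inv}=\sum_\Gamma(-1)^{|V(\Gamma)|-1}[\Gamma;X,P]=\sum_\Gamma\sum_\ell(-1)^{h(\ell)}[\Gamma;X,P].
\end{equation}
The last expression is the geometric series for the inverse of the unipotent operator $X\mapsto X\circ P$. So $\circ P^{\inv}$ and $\circ P$ are mutually inverse.

\begin{theorem}\label{thm:wall}
\leavevmode
\begin{enumerate}
\item[(a)] If $r\geq|\alpha|$, then $(\sH^r)^{\inv}_g(\alpha;\beta)=\sK^{-r}_g(\alpha;\beta)$.
\item[(b)] If $m\geq1$, $y_j\geq0$ and $r=a+|y|$, then
\[
\big(\sH(\,\cdot\mid y)\circ(\sH^r)^{\inv}\big)_g(a_1,\dots,a_n)=\widehat\sH_g(a_1,\dots,a_n\mid y).
\]
\end{enumerate}
\end{theorem}

We prove these identities separately for each stable graph in \eqref{eq:chiodo}, using no tautological relations.

\subsection{Sums over roots of unity}
Let $V$ be a finite set. For a fixed integer $k$, consider the half-space of pairs $(b,r)\in\mathbb R^V\times\mathbb R_{>0}$ with $|b|=kr$. The \emph{chambers} are the connected components of the complement of the walls $\sum_{v\in S}b_v\in r\ZZ$, where $\emptyset\neq S\subsetneq V$.

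Let $\mathcal R_V$ be the algebra generated by the functions $t_{vw}=(z_v+z_w)/(z_v-z_w)$. For $R\in\mathcal R_V$ and $b\in\ZZ^V$ put
\[
\Phi_r(R,b)\coloneqq\sum_{c\colon V\hookrightarrow\mu_r}R(c)\,c^b .
\]
Let $\ell\colon V\to\ZZ_{\geq0}$ be a function whose positive values form an interval $\{1,\dots,h(\ell)\}$, possibly empty. We define $\Phi^\ell_r(R,b)$ in three steps. Expand $Rz^b$ in the region where $z_v$ is much smaller than $z_w$ whenever $\ell(v)>\ell(w)$. Keep the part that has degree zero in the variables of each positive level. Sum its values over the maps $c\colon V\to\mu_r$ that are injective on each level.

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item[(i)] On the integer points of an open chamber, $\Phi_r(R,b)$ is a polynomial in $(b,r)$.
\item[(ii)] Let $|b|=0$. For large $r$ the sum $\Phi_r(R,b)$ is a polynomial in $r$, and its value at $-r$ equals
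$\sum_{\ell}(-1)^{h(\ell)}\Phi_r^\ell(R,b)$, where $\ell$ takes only positive values.
\item[(iii)] Let $\emptyset\neq V_f\subset V$, $x\in\ZZ^V$, $y\in\ZZ_{>0}^{V_f}$, $b=-x-y$ and $r=|x|+|y|$. Let $\widehat\Phi(x,y)$ be the polynomial of the chamber that contains the region $x_v<0$, $y_v>-2|x|$. If all $x_v\geq0$, then
$\widehat\Phi(x,y)=\sum_{\ell}(-1)^{h(\ell)}\Phi_r^\ell(R,b)$, where $\ell$ vanishes on $V_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to forests.} Order $V$. For $v<v'<w$ we have
\[
t_{vw}t_{v'w}=1+t_{vv'}(t_{v'w}-t_{vw}).
\]
Applying this repeatedly, starting from the largest $w$, we reach monomials in which each element is joined to at most one smaller element. So we may assume that $R=\prod_eR_e(z_v/z_{v'})$ is a product over the edges $e=(v,v')$ of a forest, where each $R_e$ is regular on $\mathbb P^1\setminus\{1\}$.

Define $\tilde\Phi_r$ and $\tilde\Phi_r^\ell$ as before, but require $c_v\neq c_{v'}$ only for the edges of the forest, respectively for those of its edges that lie within one level. Group the terms according to the partition of $V$ into the fibers of $c$, respectively of $(\ell,c)$. The trivial partition gives the original sums. Every other partition gives the same sums for the restriction of $R$ to a smaller set. By induction on the size of $V$, it suffices to prove the lemma for $\tilde\Phi$.

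\emph{Step 2: one edge.} Let $R^0_{e,k}$ and $R^\infty_{e,k}$ be the coefficients of $z^k$ in the expansions of $R_e$ at $0$ and at $\infty$. Put
\[
\sigma_e(k,r)=\sum_{c\in\mu_r\setminus\{1\}}R_e(c)c^{-k},\qquad
s_e(k,r)=-\Res_{z=1}\frac{rR_e(z)z^{-k-1}}{z^r-1}\,dz .
\]
Then $s_e$ is a polynomial in $(k,r)$, and the residue theorem gives
\begin{equation}\label{eq:res}
\sigma_e(k,r)=s_e(k,r)+rR^0_{e,k}\qquad\text{for }k>-r.
\end{equation}
For fixed $k$ this is a polynomial in $r$. Since $(z^r-1)^{-1}+(z^{-r}-1)^{-1}=-1$, its value at $-r$ is
\begin{equation}\label{eq:recip}
\sigma_e(k,-r)=\sigma_e(k,r)-rR^0_{e,k}-rR^\infty_{e,k}.
\end{equation}

The sum $\tilde\Phi_r$ is a product over the components of the forest. A component contributes $0$ if the sum of its $b_v$ is not divisible by $r$, and $r\prod_e\sigma_e(k_e,r)$ otherwise. Here $-k_e$ is the sum of $b$ over the side of $e=(v,v')$ that contains $v$. In an open chamber only connected forests contribute, and each $k_e$ is congruent modulo $r$ to a fixed linear form with values in $(-r,0)$. So \eqref{eq:res} proves (i), as well as the first claim of (ii).

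\emph{Step 3: blocks.} Given $\ell$, we call the connected components of the levels \emph{blocks}. A term of the expansion has a factor $(z_v/z_{v'})^{d(e)}$, with $d(e)\geq0$, for each edge such that $\ell(v)>\ell(v')$. We can multiply the values of $c$ on one block by a root of unity. Hence a term survives only if its degree in each block is divisible by $r$.

In case (ii) all these degrees vanish, because $r$ is large. In case (iii) the sum of the $d(e)$ over the edges crossing the gap between two consecutive levels is at most $|x|<r$. So the blocks of positive level have degree $0$. The blocks of level $0$ have non-positive degrees with sum $-r$. Hence one of them, say $V_0$, has degree $-r$ and contains $V_f$, and the others have degree $0$.

\emph{Step 4: summation over $\ell$.} In both cases these conditions determine the exponents $d(e)$. In case (ii) each component contributes a factor $r$. An edge contributes $\sigma_e(k_e,r)$, $rR^0_{e,k_e}$ or $rR^\infty_{e,k_e}$, according to whether $\ell(v)-\ell(v')$ is zero, positive or negative. Fix one of the three options for each edge. By \eqref{eq:sign}, the signs of the corresponding functions $\ell$ add up to $(-1)^{\#\text{blocks}}$. By \eqref{eq:recip}, each component therefore contributes $-r\prod_e\sigma_e(k_e,-r)$ in total. This proves (ii).

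In case (iii) fix the options again, and direct each edge between blocks towards the lower level. Level $0$ consists of $V_0$ and an arbitrary set of other sinks. So the signs cancel unless $V_0$ is the only sink, and then they add up to $(-1)^{\#\text{blocks}-1}$. In particular a disconnected forest gives $0$, as it does for $\widehat\Phi$.

For a connected forest, direct all edges towards a vertex of $V_f$. Let $E_f$ be the set of edges that have elements of $V_f$ on both sides. They lie inside $V_0$ and satisfy $0<k_e<r$. By \eqref{eq:res}, the alternating sum equals
\[
r\prod_{e\in E_f}\sigma_e(k_e,r)\prod_{e\notin E_f}\big(\sigma_e(k_e,r)-rR^0_{e,k_e}\big)
=r\prod_{e\in E_f}s_e(k_e-r,r)\prod_{e\notin E_f}s_e(k_e,r).
\]
In the region that defines $\widehat\Phi$ we have $0<k_e<r$ for $e\in E_f$ and $-r<k_e<0$ for $e\notin E_f$. So the polynomial on the right equals $\tilde\Phi_r$ there. This proves (iii).
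\end{proof}

\subsection{Application to Chiodo's formula}
From $G_r(w+r,\psi)=(1+w\psi)G_r(w,\psi)$ we obtain
\begin{equation}\label{eq:jump}
F_r(d)-F_r(d+r)=d\,G_r(d,\psi)G_r(-d,\psi').
\end{equation}
Put
\[
J_r(z)\coloneqq\frac1r\sum_{d\geq1}d\,G_r(d,\psi)G_r(-d,\psi')\,z^d .
\]
The coefficient of each monomial in $\psi,\psi'$ is a rational function of $z$, regular on $\mathbb P^1\setminus\{1\}$. The series $J_r$ is invariant under $(z,\psi,\psi')\mapsto(z^{-1},\psi',\psi)$. Summing \eqref{eq:jump} against $z^d$ gives
\begin{equation}\label{eq:EJ}
E_r(z)=J_r(z)\qquad\text{if }z^r=1,\ z\neq1 .
\end{equation}
We group the terms of $Z_\Gamma$ by the partition $\varpi$ of $V(\Gamma)$ into the fibers of $c$:
\begin{equation}\label{eq:strat}
Z_\Gamma(b,r)=\sum_\varpi\Phi_r(R_{\varpi,r},b).
\end{equation}
Here $\Phi_r$ is taken on the set of parts of $\varpi$. The function $R_{\varpi,r}$ is the product of $E_r(1)$ over the edges inside the parts and of $J_r$ over the other edges. Its coefficients are Laurent polynomials in $r$.

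\begin{lemma}\label{lem:closed}
Let $\Gamma$ be a connected graph. On the integer points of the closure of a chamber, each coefficient of $Z_\Gamma(b,r)$ is a polynomial in $b$ and $r^{\pm1}$.
\end{lemma}

\begin{proof}
For the open chamber this follows from \eqref{eq:strat} and Lemma~\ref{lem:roots}(i). For its closure we use induction on the number of edges. If $\Gamma$ is a tree, then $Z_\Gamma=r\prod_eF_r(w_e)$, where $w_e$ is the residue of $k_e$ modulo $r$. The claim then follows from $F_r(0)=F_r(r)$.

Otherwise let $e=(v,v')$ be a non-separating edge. Then
\[
Z_\Gamma(b,r)=\frac1r\sum_{w=0}^{r-1}F_r(w)\,Z_{\Gamma\setminus e}(b+w\delta_v-w\delta_{v'},r).
\]
The argument crosses walls at values of $w$ that are integer linear forms in $(b,r)$. Cut the closed chamber into finitely many closed cones of full dimension, on each of which these forms are weakly ordered in a fixed way. On such a cone the sum splits into sums of polynomials over half-open intervals with linear endpoints, so it is a polynomial. This polynomial must be the one of the open chamber.
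\end{proof}

\subsection{Proof of Theorem~\ref{thm:wall}}
Set $u=1$. Assume first that $r$ is large in (a), and that all $y_j>0$ in (b). Write the left-hand sides as sums over level functions, using \eqref{eq:sign}, and expand each vertex class by \eqref{eq:chiodo}. We obtain a sum over stable graphs $\Gamma$ with a function $\ell$ on the vertices. The power $r^{g-1}$, the $\kappa$-classes and the leg factors are those of \eqref{eq:chiodo}. An edge within a level carries $E_r$. An edge of weight $d$ from $v$ to $v'$ carries
\[
\frac dr\,G_r(d,\psi)G_r(-d,\psi')\,(c_v/c_{v'})^d,
\]
which is the $d$-th term of $J_r$. It follows that $Z_\Gamma$ gets replaced by
\begin{equation}\label{eq:replace}
\sum_\varpi\sum_\ell(-1)^{h(\ell)}\Phi^\ell_r(R_{\varpi,r},b),
\end{equation}
with $\ell$ as in Lemma~\ref{lem:roots}(ii) for (a), and as in Lemma~\ref{lem:roots}(iii) for (b). In the second case $x_v$ and $y_v$ are the total weights of the regular and of the frozen legs at $v$.

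To see that \eqref{eq:replace} has no additional terms, note that Step 3 in the proof of Lemma~\ref{lem:roots} applies to any graph. It shows that the blocks of positive level are balanced. Since $\Gamma$ is connected and $J_r$ has no constant term, it also shows that level $0$ in (b) is a single block.

\emph{Part} (b). By Lemma~\ref{lem:roots}(iii), the sum \eqref{eq:replace} is the value of the polynomial that computes $Z_\Gamma$ for $x_v<0$, $y_v>-2|x|$. By Lemma~\ref{lem:closed}, this polynomial remains valid when $x_v=0$ at the vertices without regular legs. So it is the one that appears in $\widehat\sH$.

\emph{Part} (a). Here $b=(-\alpha,\beta)$. By Lemma~\ref{lem:roots}(ii), the sum \eqref{eq:replace} equals $\sum_\varpi\Phi_{-r}(R_{\varpi,r},b)$. On the other hand, put $\rho=-p$ and note that $G_p(-w,-\psi)=G_\rho(w,\psi)$. Replace $c$ by $c^{-1}$ in the graph formula for $\sK^p_g(\alpha;\beta)$. The result is \eqref{eq:chiodo} with $\rho$ in place of $r$, with $c$ taking values in $\mu_p$, and with the edge factor
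\[
\frac1p\sum_{w=0}^{p-1}F_\rho(-w)z^{-w}=-\frac1\rho\sum_{w=\rho}^{-1}F_\rho(w)z^w .
\]
For $z=1$ this is the value at $\rho$ of the Laurent polynomial $E_r(1)$. For $z\neq1$ it equals $J_\rho(z)$, by \eqref{eq:jump}. Thus in $\sK^p$ the factor $Z_\Gamma$ is replaced by $\sum_\varpi\Phi_p(R_{\varpi,-p},b)$. Setting $p=-r$ gives (a).

It remains to remove the initial assumptions. At a non-root vertex the fields are fixed and their partial sums lie in $[-r,r]$. At the root, after subtracting $r$ from the frozen fields, all fields are non-positive and their sum is $-r$. So each vertex stays in one closed chamber on the whole range $r\geq|\alpha|$, respectively $y_j\geq0$. By Lemma~\ref{lem:closed}, both sides are polynomial in $r^{\pm1}$ and $y$ on this range, and the identities extend to it. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A recursion for level sums}

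\begin{lemma}\label{lem:rec}
The root decoration $L=\Lev(X,P)$ is the unique solution of
\begin{equation}\label{eq:rec}
L_-+L_+\circ P=X .
\end{equation}
\end{lemma}

\begin{proof}
Let $L_k$ be the sum of the terms $[\Gamma;X,P]_\ell$ with $h(\ell)=k$. Then $L_0=X$, and removing the top level gives $L_{k+1}=(L_k)_+\circ P-(L_k)_+$. The alternating sum of these equations is \eqref{eq:rec}. Conversely, \eqref{eq:rec} expresses $L$ through $X$ and the values of $L$ on moduli spaces with smaller $2g+n$.
\end{proof}

We first use this to reduce the case $m=0$ of Theorems~\ref{thm:main} and~\ref{thm:full} to the case $m=1$. By (P1), (P2) and the string equation,
\[
\ft_*\sH_g(\alpha\mid0)=a\,\sH_g(\alpha\mid\emptyset)\qquad\text{for }|\alpha|=a .
\]
Let $L$ be $\bH^1$, or $\sX^1$ with $y=0$. In genus $0$ it is homogeneous of degree $-1$, so $L_+$ vanishes there. In each term of $L_+\circ P$ the root therefore remains stable when the frozen point is forgotten. Applying $\frac1a\ft_*$ to \eqref{eq:rec}, we see that $\frac1a\ft_*L$ solves the recursion for $m=0$. Hence $\bH^0=\frac1a\ft_*\bH^1$ and $\sX^0=\frac1a\ft_*\sX^1$.

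\subsection{Proof of Theorem~\ref{thm:main}}
Let $m\geq1$ and $S\coloneqq\Upsilon^m\circ(\Upsilon^1)^{\inv}$. By \eqref{eq:inv}, this is a sum over trees with a class $\Upsilon$ at each vertex and a factor $-d(e)$ on each edge. Replace each vertex by a star according to Theorem~\ref{thm:upsilon}, and mark the non-root vertices of these stars. Each marked tree arises exactly once. So $S$ is the second summand on the right of \eqref{eq:main}, and in particular $S=S_+$.

We use the identity between double ramification cycles
\[
A^1\circ\bD+\bD=0,
\]
which is established at the end of the proof of \cite[Theorem 5.1]{BLS}. It gives $\Upsilon^m=(\Pi^m-A^m)\circ\bD$. Next, grouping the vertices of a tree by the edges at its root, we find that for any $X$
\[
(X\circ\Pi^1)\circ\bD=X\circ(\Pi^1\circ\bD+\bD)=X\circ\Upsilon^1 .
\]
For $X=S$ this gives
\[
(S\circ\Pi^1)\circ\bD=\Upsilon^m=(\Pi^m-A^m)\circ\bD .
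\]
The operator $\circ\bD$ is invertible, so $A^m+S\circ\Pi^1=\Pi^m$. Since $A^m$ contains only negative powers of $u$, the sum $A^m+S$ solves \eqref{eq:rec}. Hence $\bH^m=A^m+S$. \qed

\subsection{Proof of Theorem~\ref{thm:full}}
Let $X=\sH(\,\cdot\mid y)$, and suppose first that $m\geq2$. In the region that defines $\widehat\sH$ all primary fields are positive, so $\widehat\sH_-$ vanishes there by (P3). The integer points of this region are Zariski dense, so $\widehat\sH_-=0$ identically. By Theorem~\ref{thm:wall}(b) we have $\widehat\sH\circ\sH^r=X$. Thus $\widehat\sH$ solves \eqref{eq:rec}.

Now let $m=1$, so that $X_g(\alpha)=\sH^r_g(\alpha;a)$. The class $\sV^p$ is a polynomial in $u$ for all large $p$, and hence so is $\sV^{-r}$. A graph contributing to $(\sH^r)^{\inv}(\,\cdot\,;a)$ is a flow graph rooted at the vertex that carries the outgoing leg. Therefore $(\sH^r)^{\inv}(\,\cdot\,;a)=-X\circ(\sH^r)^{\inv}$. By Theorem~\ref{thm:wall}(a), formula \eqref{eq:loc} at $p=-r$ becomes
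\[
\sV^{-r}=(\sA-X)\circ(\sH^r)^{\inv},\qquad\text{that is,}\qquad\sA-\sV^{-r}\circ\sH^r=X .
\]
Thus $\sA-\sV^{-r}$ solves \eqref{eq:rec}. In both cases the degree bound is the polynomiality in $u$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Set $u=1$. The difference $\bH^m_{g,n}-A^m_{g,n}$ is a multiple of $\lambda_g$ of degree at most $2g-2+m$, so it vanishes if $g+m\leq1$. Let $g+m\geq2$. The class $A^m_{g,n}$ has no component of degree $2g-2+m$, so we must show that $\bH^m_{g,n}$ has one.

\subsubsection{Reduction to one regular point}
Let $n\geq2$. By Lemma~\ref{lem:closed}, the formula for $\Pi_g^m(\alpha)$ remains valid when an entry of $\alpha$ becomes zero, as long as $|\alpha|>0$. At $a_n=0$ the trees with an edge of weight $a_n$ drop out. Multiplication by $\psi_n$ kills the trees in which the $n$-th leg lies on a trivalent vertex of genus $0$.

In the other trees we forget the $n$-th point. By (P1), (P2) and the dilaton equation, this removes the leg and multiplies the class at its vertex $v$ by $2g(v)-2+k$, where $k$ is the number of remaining half-edges at $v$. All degrees are preserved, and so are the conditions on the levels. Summing over the position of the leg, we get
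\[
\ft_*\big(\psi_n\,\bH^m_{g,n}|_{a_n=0}\big)=(2g-3+n+m)\,\bH^m_{g,n-1}.
\]
The factor is positive, so it suffices to treat $n=1$ and $a_1=1$.

\subsubsection{One regular point}
Now the trees are chains, their non-root vertices have positive genus, and
\[
\Pi^m_g(1)=\frac{\lambda_g\Lambda}{1-\psi_1},\qquad\Lambda=\sum_{i=0}^g(-1)^i\lambda_i .
\]
For $g=0$ the component in question is $\psi_1^{m-2}$, the class of a point in $\oM_{0,m+1}$. For $g\geq1$ we use Pandharipande's evaluation \cite[Section 4]{Pan}
\[
I_g\coloneqq\int_{\oM_{g,1}}\frac{\lambda_g\lambda_{g-1}\Lambda}{1-\psi_1}=\frac{(-1)^{g-1}B_{2g}(0)}{2g\,(2g)!}\neq0 .
\]
The class $\lambda_g\lambda_{g-1}$ vanishes on trees with two vertices of positive genus. After multiplication by $\lambda_{g-1}$ at most two chains remain: the single vertex, and, if $m\geq2$, a root of genus $0$ joined to a vertex of genus $g$. For the second chain the level condition holds automatically, since $\dim\oM_{0,m+1}=m-2$.

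For $m\geq1$ we pair with $\lambda_{g-1}\psi_2$. By the string and dilaton equations, the first chain contributes $(2g-2+m)I_g$ and the second contributes $-(m-2)I_g$. For $m=0$ we have $g\geq2$ and $\int_{\oM_{g,1}}\lambda_g\lambda_{g-1}\Lambda=0$, and we pair with $\lambda_{g-1}\psi_1$. Altogether,
\[
\int\lambda_{g-1}\psi_1\bH^0_{g,1}=I_g,\qquad
\int\lambda_{g-1}\psi_2\bH^1_{g,1}=(2g-1)I_g,\qquad
\int\lambda_{g-1}\psi_2\bH^m_{g,1}=2gI_g\quad(m\geq2).
\]
These numbers are non-zero. The test classes have degree $g$ and $\dim\oM_{g,1+m}=3g-2+m$, so they detect exactly the component of degree $2g-2+m$. \qed

\end{document}
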